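\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pb}{{\bar p}}
\newcommand{\Dev}{\operatorname{Dev}}

\begin{document}

\title[A direct proof of the density lower bound]{A direct proof of the density lower bound for free-discontinuity problems with $p(\cdot)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
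We give a short proof of a theorem of Leone, Scilla, Solombrino and Verde: quasi-minimizers of free-discontinuity energies with a strongly log-H\"older variable exponent satisfy a density lower bound and have an essentially closed jump set. The decay of the energy is obtained from a single comparison with a mollified Sobolev minimizer. It requires no blow-up, no Poincar\'e inequality for functions with small jump set, no Lipschitz truncation and no semicontinuity theorem. The existence of strong minimizers follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Energies of the form
\begin{equation}\label{eq:intro}
\int_\Omega f(x,\nabla u)\dd x+\Hd(S_u),
\end{equation}
where $S_u$ is the discontinuity set of $u\in SBV(\Omega)$, arise in image segmentation \cite{MS} and in brittle fracture \cite{FrM}. Once a fidelity term is added, the direct method produces weak minimizers. To turn them into \emph{strong} minimizers, whose discontinuity set is closed, one has to show that $\Hd(\Omega\cap\overline{S}_u\setminus S_u)=0$. This follows from a \emph{density lower bound}: the energy in a small ball of radius $\rho$ centred on $\overline S_u$ is at least $\theta_0\rho^{d-1}$.

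The first bound of this kind is due to De Giorgi, Carriero and Leaci \cite{DGCL}. Their proof rests on a Poincar\'e inequality for functions with small jump set and on a decay lemma obtained by contradiction and compactness. The same scheme was carried out for anisotropic integrands with $p$-growth in \cite{FF,FMT}. For the Mumford--Shah energy other approaches are available, see \cite{DMS,DLF} in the plane and \cite{MaS,BL} in higher dimension.

Leone, Scilla, Solombrino and Verde \cite{LSSV} proved the bound for
\[
f(x,\xi)=|\xi|^{p(x)}+h(x,\xi),
\]
where $h$ is convex in $\xi$ with $p(x)$-growth and $p(\cdot)$ is strongly log-H\"older continuous. This is the assumption under which Acerbi and Mingione \cite{AM} had studied Sobolev minimizers. The proof in \cite{LSSV} follows \cite{DGCL,FMT}. Besides the Poincar\'e inequality, it needs a compactness theorem with varying exponents and a $\Gamma$-convergence type result, based on the Lipschitz truncation of \cite{DCLV}. The later paper \cite{LSSV2}, on radial integrands with generalized Orlicz growth, uses tools of the same kind.

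\medskip
\noindent\emph{Description of our results.} We prove the main theorem of \cite{LSSV}, under the same hypotheses, by a direct computation (Theorem~\ref{thm:density}). Apart from textbook facts, the only ingredient is the interior Lipschitz estimate for autonomous problems in a Sobolev space with constant exponent (Proposition~\ref{prop:lip}), which \cite{LSSV} also takes from the literature.

The idea is as follows. Rescale a ball to $B_1$ so that both terms in \eqref{eq:intro} keep weight one, and suppose that the energy $E$ is small. Let $\pb$ be the least value of the exponent in the ball. We cut off both $u$ and its gradient at the fixed height $1$. The derivative of the truncated function $\bar u$ then splits into a bounded vector field, on which the integrand can be frozen, and a measure of mass at most $2E$, which contains the jumps and the large gradients. Now mollify $\bar u$ at a small fixed scale $\delta$.
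\begin{itemize}
\item By Jensen's inequality, mollifying the bounded field does not increase its frozen energy. The mollified measure costs $C_\delta E^{\pb}$, which is negligible with respect to $E$.
\item Where the truncation acts, $\bar u$ differs from its mollification by at least $1/2$. Hence this set has measure $O(\delta E)$, and we can afford to cut through it along a sphere. This observation replaces the Poincar\'e inequality of \cite{DGCL}.
\end{itemize}
One comparison with a mollified minimizer of the frozen problem then gives the decay of the energy, in the linear form
\[
F(u,B_{\tau r})\le C\big[(\tau^d+\eta)F(u,B_r)+r^d+\Dev(u,B_r)\big].
\]
Here $F$ is the energy, $\Dev$ is the deviation from minimality and $\eta$ is as small as we please. This inequality is iterated without any distinction of cases.

The closest precedent that we know for this use of mollification is the work of Chambolle, Conti and Iurlano \cite{CCI} on the Griffith energy. They mollify at a scale much larger than the jump set and estimate the energy by Jensen's inequality, also against Lipschitz weights. Their construction relies on a Korn--Poincar\'e inequality and a Whitney covering, and it is then used within a compactness argument. Grouping large gradients with jumps is reminiscent of Ambrosio's Lusin approximation \cite{Amb}, and Lemma~\ref{lem:moll} is akin to the finite-difference estimates of Gobbino \cite{Gob}. Gluing by convex combinations is standard in $\Gamma$-convergence \cite{DM}. The comparison with a frozen problem is Campanato's method, as used in \cite{AM}.

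The existence of strong minimizers is deduced in Theorem~\ref{thm:exist}, again for all the integrands of \cite{LSSV}. On one side point our statement differs from that of \cite[Theorem~4.8]{LSSV}, which also asserts that the minimizer is bounded (we refer throughout to the arXiv version of March 2023). The reason given there is that truncation does not increase the energy. This is true if $f(x,\cdot)$ is minimal at the origin, and in that case we obtain the same conclusion. Without this condition bounded minimizers need not exist, as Remark~\ref{rem:counter} shows, and we find the weak minimizer in $GSBV$.

\medskip
\noindent\emph{Outline of the paper.} Section~\ref{sec:prel} fixes the notation and contains two elementary lemmas. The comparison argument is carried out on the unit ball in Section~\ref{sec:small}. In Section~\ref{sec:strong} we list the assumptions on the energy (Subsection~\ref{sec:assump}), derive the decay lemma by scaling (Subsection~\ref{sec:decay}), and prove the density lower bound (Subsection~\ref{sec:density}) and the existence theorem (Subsection~\ref{sec:exist}).

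\section{Notation and preliminaries}\label{sec:prel}

Throughout, $\Omega\subset\R^d$ is open and bounded and $d\ge2$; for $d=1$ the density lower bound is trivial, since $\mathcal H^0$ counts points. We fix $1<p^-\le p^+<\infty$ and $L\ge1$. \emph{The letter $C$ denotes positive constants that depend only on $d,p^-,p^+,L$} and may change from line to line. We write $B_r=B_r(0)$, $\gamma_d=\Ld(B_1)$, and $u^M=\max\{-M,\min\{u,M\}\}$ for $M\ge0$.

We fix an even function $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. For a function or a measure $\mu$, we denote by $\mu_\delta$ its convolution with $\delta^{-d}\phi(\cdot/\delta)$. Thus
\begin{equation}\label{eq:mollsup}
|\mu_\delta(y)|\le C\delta^{-d}|\mu|(B_\delta(y)).
\end{equation}

\subsection{$BV$ and $SBV$ functions}

Our reference is \cite{AFP}. The set $S_u$ consists of the points at which $u$ has no approximate limit, and $\nabla u$ is the approximate gradient. If $u\in SBV$, the singular part of $Du$ is concentrated on $S_u$ and has mass at most $2\|u\|_\infty\Hd(S_u)$. If $u\in BV(B_1)$ has median $0$, the usual Poincar\'e inequality gives $\|u\|_{L^1(B_1)}\le C|Du|(B_1)$.

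We use two standard facts on densities \cite[Section~2.9]{AFP}.
\begin{itemize}
\item[(D1)] If $S$ is a Borel set with $\Hd(S)<\infty$, then $\limsup_{r\to0}r^{1-d}\Hd(S\cap B_r(x))>0$ for $\Hd$-a.e.\ $x\in S$.
\item[(D2)] If $\mu$ is a Radon measure and $\limsup_{r\to0}r^{1-d}\mu(B_r(x))\ge\theta$ at every point of a Borel set $A$, then $\theta\,\Hd(A)\le C\mu(A)$.
\end{itemize}

\begin{lemma}\label{lem:moll}
Let $\pb\in[p^-,p^+]$ and $0<\delta<1/8$. Let $v\in BV(B_1)$ satisfy $|v|\le1$ and $Dv=X\Ld+\nu$, where $X\in L^\pb(B_1;\R^d)$ and $\nu$ is a measure. Then
\[
\int_{B_{7/8}}|v-v_\delta|^\pb\dd y\le C\delta\Big(\int_{B_1}|X|^\pb\dd y+|\nu|(B_1)\Big).
\]
\end{lemma}

\begin{proof}
Let $k(z)=|z|^{1-d}\chi_{B_\delta}(z)$. The usual potential estimate, obtained by integrating along segments issuing from $y$ (see \cite[Lemma~3.81]{AFP}), gives for a.e.\ $y\in B_{7/8}$
\[
|v(y)-v_\delta(y)|\le C\delta^{-d}\int_{B_\delta(y)}|v(z)-v(y)|\dd z\le C(k*|X|)(y)+C(k*|\nu|)(y).
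\]
The left-hand side is at most $2$, so the last term may be replaced by its minimum with $2$. Therefore $|v-v_\delta|^\pb\le C(k*|X|)^\pb+C\,k*|\nu|$. Since $\|k\|_{L^1}\le C\delta$, Young's convolution inequality concludes the proof.
\end{proof}

\subsection{Free-discontinuity functionals}

Given a continuous integrand $f\ge0$, we set
\begin{equation}\label{eq:F}
F(u,A):=\int_Af(x,\nabla u)\dd x+\Hd(S_u\cap A).
\end{equation}

\begin{definition}
If $A$ is open, $u\in SBV_{\rm loc}(A)$ and $F(u,A)<\infty$, the \emph{deviation from minimality} of $u$ in $A$ is
\[
\Dev(u,A):=\sup\big\{F(u,A)-F(v,A):\ v\in SBV_{\rm loc}(A),\ \{v\ne u\}\Subset A\big\}.
\]
A function $u\in SBV_{\rm loc}(\Omega)$ with locally finite energy is a \emph{quasi-minimizer} with constant $\kappa\ge0$, in symbols $u\in\mathcal M_\kappa(\Omega)$, if $\Dev(u,B_r(x))\le\kappa r^d$ whenever $B_r(x)\Subset\Omega$.
\end{definition}

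\subsection{Autonomous problems in Sobolev spaces}

Let $\pb\in[p^-,p^+]$ be a constant and let
\begin{equation}\label{eq:f0}
f_0(\xi)=|\xi|^\pb+h_0(\xi),\qquad h_0\text{ convex},\qquad 0\le h_0(\xi)\le L|\xi|^\pb.
\end{equation}
The following estimate goes back to Fonseca and Fusco \cite{FF}. For the uniformity of the constant in $\pb$ see \cite[Theorem~3.2]{AM}; the uniform convexity required there holds for \eqref{eq:f0} by \cite[Proposition~2.2]{FFM}.

\begin{proposition}\label{prop:lip}
If $v\in W^{1,\pb}(B_\rho)$ minimizes $\int_{B_\rho}f_0(\nabla v)\dd y$ among the functions with its boundary values, then
\[
\operatorname*{ess\,sup}_{B_{\rho/2}}|\nabla v|^\pb\le C\rho^{-d}\int_{B_\rho}|\nabla v|^\pb\dd y.
\]
\end{proposition}

The resulting decay passes to an arbitrary function, up to its excess of energy.

\begin{lemma}\label{lem:sob}
Let $w\in W^{1,\pb}(B_{1/4})$, let $v$ minimize $\int_{B_{1/4}}f_0(\nabla v)\dd y$ in $w+W_0^{1,\pb}(B_{1/4})$, and set $\Delta:=\int_{B_{1/4}}\big(f_0(\nabla w)-f_0(\nabla v)\big)\dd y\ge0$. Then
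\[
\int_{B_t}f_0(\nabla w)\dd y\le Ct^d\int_{B_{1/4}}f_0(\nabla w)\dd y+C\Delta\qquad\text{for }0<t\le\tfrac18.
\]
\end{lemma}

\begin{proof}
Let $Q(\xi,\xi'):=f_0(\xi)+f_0(\xi')-2f_0\big(\frac{\xi+\xi'}2\big)\ge0$. Fix $a\in(0,1)$ such that $c:=1-2\big(\frac{1+a}2\big)^{p^-}>0$. If $|\xi'|\le a|\xi|$, the convexity of $h_0$ gives
\[
Q(\xi,\xi')\ge|\xi|^\pb-2\Big(\frac{|\xi|+|\xi'|}2\Big)^\pb\ge c|\xi|^\pb.
\]
Hence $f_0(\xi)\le CQ(\xi,\xi')+C|\xi'|^\pb$ for all $\xi,\xi'$. Take $\xi=\nabla w$, $\xi'=\nabla v$ and integrate over $B_t$. Comparing $v$ with $(v+w)/2$ shows that $\int_{B_{1/4}}Q(\nabla w,\nabla v)\dd y\le\Delta$. The remaining term is bounded by Proposition~\ref{prop:lip}, since $\int_{B_{1/4}}|\nabla v|^\pb\dd y\le\int_{B_{1/4}}f_0(\nabla w)\dd y$.
\end{proof}

\section{Almost minimizers with small energy}\label{sec:small}

In this section $\eta,E\in(0,1)$ are parameters, $f_0$ is as in \eqref{eq:f0}, and $P\colon B_1\to[\pb,p^+]$ is a variable exponent. We consider the functional \eqref{eq:F} for a continuous integrand $f$ on $B_1\times\R^d$ that is convex in $\xi$ and satisfies
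\begin{align}
&|\xi|^{P(y)}\le f(y,\xi)\le16L|\xi|^{P(y)},\quad |\xi|^\pb\le E+f(y,\xi)&&\text{for all }\xi,\label{eq:growth}\\
&|f(y,\xi)-f_0(\xi)|\le16L\,\eta\,(E+|\xi|^\pb)&&\text{for }|\xi|\le1.\label{eq:freeze}
\end{align}

\begin{theorem}\label{thm:unit}
For every $\eta\in(0,1)$ there is $\varepsilon_0=\varepsilon_0(\eta,d,p^-,p^+,L)\in(0,1)$ with the following property. If $f$ is as above, $u\in SBV(B_1)$ and $F(u,B_1)\le E\le\varepsilon_0$, then
\[
F(u,B_\tau)\le C(\tau^d+\eta)E+C\Dev(u,B_1)\qquad\text{for all }\tau\in(0,1).
\]
\end{theorem}

\begin{proof}
We may assume that $\tau\le1/16$ and that $0$ is a median of $u$. Set $e:=f(\cdot,\nabla u)$ and $\delta:=\eta^{p^+}/16$. The smallness of $\varepsilon_0$ serves only to ensure that
\begin{equation}\label{eq:small}
C\delta^{-d}E^{1/\pb}\le\tfrac12\qquad\text{and}\qquad(C\delta^{-d}E)^\pb\le\delta E
\end{equation}
for the constants $C$ met below, which is possible because $1<p^-\le\pb\le p^+$.

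If $G$ is either $f(y,\cdot)$ or $f_0$, convexity and the growth conditions give
\begin{equation}\label{eq:convex}
G(\xi+z)\le(1-\eta)G(\xi)+\eta G\Big(\xi+\frac z\eta\Big)\le(1+C\eta)G(\xi)+C\eta^{1-p^+}|z|^\pb
\end{equation}
for $\xi\in\R^d$ and $|z|\le8$. Note that $\eta^{1-p^+}\delta\le\eta$.

\smallskip
{\bf Step 1: truncation and mollification.} Let
\[
\bar u:=\max\{-1,\min\{u,1\}\},\qquad X:=\nabla\bar u\,\chi_{\{|\nabla\bar u|\le1\}},\qquad\nu:=D\bar u-X\Ld,\qquad w:=\bar u_\delta.
\]
At almost every point, each of $\nabla\bar u$ and $X$ equals either $\nabla u$ or $0$. Hence $f(\cdot,\nabla\bar u)\le e$ and $f(\cdot,X)\le e$. Since $|\xi|\le f(y,\xi)$ for $|\xi|\ge1$, we obtain from \eqref{eq:growth}
\begin{equation}\label{eq:split}
\int_{B_1}|X|^\pb\dd y\le CE,\qquad|\nu|(B_1)\le\int_{B_1}e\dd y+2\Hd(S_u)\le2E.
\end{equation}
In particular $\|\bar u\|_{L^1(B_1)}\le C|D\bar u|(B_1)\le CE^{1/\pb}$. By \eqref{eq:mollsup} and \eqref{eq:small},
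\[
|w|\le\tfrac12\qquad\text{and}\qquad|\nu_\delta|^\pb\le\delta E\qquad\text{in }B_{7/8}.
\]
Where $|u|>1$ we therefore have $|\bar u-w|\ge1/2$, so Lemma~\ref{lem:moll} and \eqref{eq:split} yield
\begin{equation}\label{eq:close}
2^{-\pb}\Ld(B_{7/8}\cap\{|u|>1\})\le\int_{B_{7/8}}|\bar u-w|^\pb\dd y\le C\delta E.
\end{equation}

Next, $\nabla w=X_\delta+\nu_\delta$. By \eqref{eq:convex} and Jensen's inequality,
\[
f_0(\nabla w)\le(1+C\eta)\big(f_0(X)\big)_\delta+C\eta E\qquad\text{in }B_{7/8}.
\]
Since $|X|\le1$, \eqref{eq:freeze} and \eqref{eq:growth} give $f_0(X)\le(1+C\eta)e+C\eta E$. Thus, for a suitable $C$,
\begin{equation}\label{eq:R}
R:=(1+C\eta)e_\delta+C\eta E-f_0(\nabla w)\ge0\qquad\text{in }B_{7/8}.
\end{equation}

\smallskip
{\bf Step 2: the competitor.} Let $v$ and $\Delta$ be associated with $w$ as in Lemma~\ref{lem:sob}, and extend $v$ by $w$ outside $B_{1/4}$. By minimality and \eqref{eq:R},
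\begin{equation}\label{eq:venergy}
\int_{B_{7/8}}f_0(\nabla v)\dd y\le\int_{B_{7/8}}f_0(\nabla w)\dd y\le CE.
\end{equation}
Set $V:=v_\delta$. In $B_{3/4}$ we have $|\nabla V|\le C\delta^{-d}E^{1/\pb}\le1$, so \eqref{eq:freeze} and Jensen's inequality give
\begin{equation}\label{eq:V}
f(\cdot,\nabla V)\le(1+C\eta)\big(f_0(\nabla v)\big)_\delta+C\eta E\qquad\text{in }B_{3/4}.
\end{equation}
On the annulus $A:=B_{3/4}\setminus B_{1/2}$ we have $V=w_\delta$. Hence $|V|\le1$ on $A$ and $\|V-w\|_{L^\pb(A)}\le\delta\|\nabla w\|_{L^\pb(B_{7/8})}$. With \eqref{eq:close} and \eqref{eq:venergy}, this implies
\begin{equation}\label{eq:Vclose}
\int_A|V-\bar u|^\pb\dd y\le C\delta E.
\end{equation}

Let $N$ be the set of points of $B_{7/8}$ at which $u$ does not have an approximate limit belonging to $[-1,1]$. By \eqref{eq:close} and Fubini's theorem there is $\sigma\in(3/4,7/8)$ with $\Hd(N\cap\partial B_\sigma)\le C\delta E$. Let $\zeta(y):=\min\{1,(3-4|y|)_+\}$, which equals $1$ on $B_{1/2}$ and vanishes outside $B_{3/4}$, and define
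\[
\tilde u:=\begin{cases}\zeta V+(1-\zeta)\bar u&\text{in }B_\sigma,\\ u&\text{in }B_1\setminus B_\sigma.\end{cases}
\]
Then $\tilde u\in SBV(B_1)$ and $\{\tilde u\ne u\}\Subset B_1$. At the points of $\partial B_\sigma\setminus N$ the functions $u$ and $\bar u$ have the same approximate limit. Therefore
\[
S_{\tilde u}\subset(S_u\setminus B_{1/2})\cup(N\cap\partial B_\sigma).
\]
In $B_\sigma$ we have $\nabla\tilde u=\zeta\nabla V+(1-\zeta)\nabla\bar u+(V-\bar u)\nabla\zeta$, and the last term has modulus at most $8$. By \eqref{eq:convex} and convexity, a.e.\ in $B_1$,
\[
f(\cdot,\nabla\tilde u)\le(1+C\eta)\big[\zeta f(\cdot,\nabla V)+(1-\zeta)e\big]+C\eta^{1-p^+}|V-\bar u|^\pb\chi_A.
\]
We insert these bounds in $F(u,B_1)\le F(\tilde u,B_1)+\Dev(u,B_1)$ and use \eqref{eq:venergy}--\eqref{eq:Vclose}. After cancelling the terms common to both sides, we get
\begin{equation}\label{eq:compare}
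\Hd(S_u\cap B_{1/2})+\int\zeta e\dd y\le\int\zeta\big(f_0(\nabla v)\big)_\delta\dd y+C\eta E+\Dev(u,B_1).
\end{equation}

\smallskip
{\bf Step 3: conclusion.} For every $\psi\in L^1(B_{7/8})$,
\[
\Big|\int\zeta(\psi_\delta-\psi)\dd y\Big|=\Big|\int(\zeta_\delta-\zeta)\psi\dd y\Big|\le4\delta\|\psi\|_{L^1(B_{7/8})}.
\]
So in \eqref{eq:compare} we may replace $e$ by $e_\delta$, and $(f_0(\nabla v))_\delta$ by $f_0(\nabla v)$, at the cost of $C\eta E$. Since $\int\zeta f_0(\nabla v)\dd y=\int\zeta f_0(\nabla w)\dd y-\Delta$, the definition of $R$ gives
\begin{equation}\label{eq:key}
\Hd(S_u\cap B_{1/2})+\int\zeta R\dd y+\Delta\le C\eta E+\Dev(u,B_1).
\end{equation}
All three terms on the left are nonnegative. Let $t:=\tau+\delta\le1/8$. By \eqref{eq:R}, Lemma~\ref{lem:sob} and \eqref{eq:venergy},
\[
\int_{B_\tau}e\dd y\le\int_{B_t}e_\delta\dd y\le\int_{B_t}\big(R+f_0(\nabla w)\big)\dd y\le\int\zeta R\dd y+C\Delta+Ct^dE.
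\]
As $t^d\le C(\tau^d+\eta)$, the theorem follows from \eqref{eq:key}.
\end{proof}

\section{Strong minimizers of functionals with $p(\cdot)$-growth}\label{sec:strong}

\subsection{Assumptions on the energy}\label{sec:assump}

We adopt the hypotheses of \cite{LSSV}. The exponent $p\colon\Omega\to[p^-,p^+]$ satisfies $|p(x)-p(x_0)|\le\omega(|x-x_0|)$, where $\omega$ is continuous and nondecreasing, $\omega(0)=0$, and
\begin{equation}\label{eq:log}
\lim_{\rho\to0}\omega(\rho)\log(1/\rho)=0.
\end{equation}
The integrand in \eqref{eq:F} is $f(x,\xi)=|\xi|^{p(x)}+h(x,\xi)$, where $h$ is continuous, convex in $\xi$, and satisfies, for all $x,x_0\in\Omega$ and $\xi\in\R^d$,
\begin{gather}
0\le h(x,\xi)\le L(1+|\xi|^{p(x)}),\label{eq:h1}\\
|h(x,\xi)-h(x_0,\xi)|\le L\,\omega(|x-x_0|)\big(|\xi|^{p(x)}+|\xi|^{p(x_0)}\big)\big(1+\big|\log|\xi|\big|\big).\label{eq:h2}
\end{gather}
By the mean value theorem applied to $s\mapsto|\xi|^s$, the function $f$ also satisfies \eqref{eq:h2}, with $2L$ in place of $L$.

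Given $\alpha>0$, $q\ge1$ and $g\in L^\infty(\Omega)$, the weak and the strong functional are
\begin{align*}
\mathcal F(u)&:=F(u,\Omega)+\alpha\int_\Omega|u-g|^q\dd x,\\
\mathcal G(K,u)&:=\int_{\Omega\setminus K}\big(f(x,\nabla u)+\alpha|u-g|^q\big)\dd x+\Hd(K\cap\Omega).
\end{align*}
In the latter, $K\subset\R^d$ is closed and $u\in W^{1,p(\cdot)}(\Omega\setminus K)$; that is, $u\in W^{1,1}(\Omega\setminus K)$ and $|u|^{p(\cdot)}$, $|\nabla u|^{p(\cdot)}$ are integrable. The space $SBV^{p(\cdot)}(\Omega)$ consists of the functions $u\in SBV(\Omega)$ with $F(u,\Omega)<\infty$.

\subsection{The decay lemma}\label{sec:decay}

It remains only to scale Theorem~\ref{thm:unit}.

\begin{lemma}[Decay estimate]\label{lem:decay}
There is $C_1=C_1(d,p^-,p^+,L)\ge1$, and for each $\eta\in(0,1)$ there is $\varepsilon=\varepsilon(\eta,d,p^-,p^+,L)\in(0,1/3)$, such that the following holds. If $u\in SBV_{\rm loc}(\Omega)$, $B_r(x)\Subset\Omega$ and
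\[
r\le\varepsilon,\qquad\omega(2r)\log(1/r)\le\eta,\qquad F(u,B_r(x))\le\varepsilon r^{d-1},
\]
then for every $\tau\in(0,1)$
\[
F(u,B_{\tau r}(x))\le C_1\big[(\tau^d+\eta)F(u,B_r(x))+r^d+\Dev(u,B_r(x))\big].
\]
\end{lemma}

\begin{proof}
Replacing $h$ by $(h-L)_+$ preserves the hypotheses. It lowers the energy of any function in any subset of $B_r(x)$ by an amount between $0$ and $L\gamma_dr^d$, and so changes the deviation by at most $L\gamma_dr^d$. We may therefore assume that $0\le h(\cdot,\xi)\le L|\xi|^{p(\cdot)}$.

Let $\varepsilon:=\varepsilon_0/3$, with $\varepsilon_0$ from Theorem~\ref{thm:unit}. Let $x_0$ be a minimum point of $p$ in $\overline{B_r(x)}$ and let $\pb:=p(x_0)$. For $y\in B_1$ define
\begin{align*}
P(y)&:=p(x+ry),& \hat u(y)&:=r^{1/\pb-1}u(x+ry),\\
\hat f(y,\xi)&:=rf(x+ry,r^{-1/\pb}\xi),& f_0(\xi)&:=rf(x_0,r^{-1/\pb}\xi).
\end{align*}
The energy and the deviation of $\hat u$ with respect to $\hat f$ are $r^{1-d}$ times those of $u$ in the corresponding balls. Set $E:=r^{1-d}F(u,B_r(x))+r\le\varepsilon_0$. The lemma follows from Theorem~\ref{thm:unit} once we check its hypotheses.

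Clearly $f_0$ is of the form \eqref{eq:f0}. Since $0\le P-\pb\le\omega(2r)$ and $r^{-\omega(2r)}\le\exp(\eta)<3$, we have $1\le r^{1-P/\pb}\le3$. This gives the first part of \eqref{eq:growth} for $\hat f$. Write $z=r^{-1/\pb}\xi$. The second part of \eqref{eq:growth} follows from $|z|^\pb\le1+|z|^{P}$ and $r\le E$.

Finally, let $|\xi|\le1$, so that $|z|\le1/r$. If $|z|\le1$, then
\[
\big(|z|^P+|z|^\pb\big)\big(1+\big|\log|z|\big|\big)\le2.
\]
If $1\le|z|\le1/r$, the same quantity is at most $4|z|^\pb\cdot2\log(1/r)$. By \eqref{eq:h2} for $f$,
\[
|\hat f(y,\xi)-f_0(\xi)|\le16L\,r\,\omega(2r)\log(1/r)\,(1+|z|^\pb)\le16L\,\eta\,(E+|\xi|^\pb),
\]
which is \eqref{eq:freeze}.
\end{proof}

\subsection{Density lower bound}\label{sec:density}

We can now prove \cite[Theorem~4.7]{LSSV}. In that paper $f$, and with it $\omega$, is fixed from the start, and the dependence of the constants on $\omega$ is left implicit. Here $\omega$ enters only through the admissible radii.

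\begin{theorem}[Density lower bound]\label{thm:density}
Let $f$ be as in Subsection~\ref{sec:assump}. There are $\theta_0=\theta_0(d,p^-,p^+,L)>0$ and $\rho_0=\rho_0(d,p^-,p^+,L,\omega)>0$ such that every $u\in\mathcal M_\kappa(\Omega)$ satisfies
\begin{equation}\label{eq:dlb}
F(u,B_\rho(x))>\theta_0\rho^{d-1}
\end{equation}
whenever $x\in\overline S_u$, $B_\rho(x)\subset\Omega$ and $\rho<\rho_0/\kappa'$, where $\kappa':=\kappa+L\gamma_d$. Moreover,
\begin{equation}\label{eq:closed}
\Hd\big(\Omega\cap\overline S_u\setminus S_u\big)=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau:=1/(8C_1)$ and $\eta:=\tau^d$, and let $\varepsilon$ be given by Lemma~\ref{lem:decay}. By \eqref{eq:log} there is $r_*\in(0,\varepsilon]$ such that $\omega(2r)\log(1/r)\le\eta$ for $r\le r_*$. Write $\Theta(y,r):=r^{1-d}F(u,B_r(y))$. If $B_r(y)\Subset\Omega$, $r\le r_*$ and $\Theta(y,r)\le\varepsilon$, the lemma gives
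\begin{equation}\label{eq:iter}
\Theta(y,\tau r)\le\tfrac14\Theta(y,r)+C_2\kappa'r,
\end{equation}
with $C_2=C_2(d,p^-,p^+,L)$. Set $\theta_0:=2^{1-d}\varepsilon$ and $\rho_0:=\min\{\gamma_dr_*,\varepsilon/(4C_2)\}$.

Suppose that $B_\rho(x)\subset\Omega$, $\rho<\rho_0/\kappa'$ and $F(u,B_\rho(x))\le\theta_0\rho^{d-1}$. We show that $x\notin\overline S_u$. Note that $\rho\le r_*$ and $C_2\kappa'\rho\le\varepsilon/4$. For every $y\in B':=B_{\rho/4}(x)$ we have $\Theta(y,\rho/2)\le\varepsilon$. Since $\tau\le1/2$, induction on \eqref{eq:iter} yields
\[
\Theta(y,\tau^k\rho/2)\le2^{-k}\varepsilon\qquad\text{for all }k\ge0.
\]
Hence $\Theta(y,r)\le\tau^{1-d}\varepsilon$ for $r\le\rho/2$, and $\Theta(y,r)\to0$ as $r\to0$, at every $y\in B'$. By (D1) we get $\Hd(S_u\cap B')=0$, so $u\in W^{1,1}(B')$. From $|\xi|^{p^-}\le1+f(\cdot,\xi)$ and H\"older's inequality,
\[
\int_{B_r(y)}|\nabla u|\dd z\le Cr^{d-1/p^-}\qquad\text{whenever }B_r(y)\subset B'.
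\]
As $p^->1$, Morrey's theorem \cite[Theorem~7.19]{GT} shows that $u$ is continuous in $B'$. Thus $S_u\cap B'=\emptyset$, which proves \eqref{eq:dlb}.

Now let $\Sigma:=\Omega\cap\overline S_u\setminus S_u$, and apply (D2) to the Radon measure $F(u,\cdot)$. For every compact set $H\subset\Omega$, \eqref{eq:dlb} gives
\[
\theta_0\Hd(\Sigma\cap H)\le CF(u,\Sigma\cap H)=C\int_{\Sigma\cap H}f(x,\nabla u)\dd x<\infty.
\]
Therefore $\Ld(\Sigma\cap H)=0$. The integral then vanishes, and \eqref{eq:closed} follows.
\end{proof}

\begin{remark}
Condition \eqref{eq:log} was used only to find $r_*$. It suffices that $\limsup_{\rho\to0}\omega(\rho)\log(1/\rho)$ be smaller than $(8C_1)^{-d}$, a constant depending only on $d,p^-,p^+,L$.
\end{remark}

\subsection{Existence of strong minimizers}\label{sec:exist}

Recall that $u\in GSBV(\Omega)$ if $u^M\in SBV_{\rm loc}(\Omega)$ for every $M\in\N$. For such $u$ we set $S_u:=\bigcup_MS_{u^M}$ and $\nabla u:=\nabla u^M$ on $\{|u|<M\}$. For $SBV$ functions this changes $S_u$ by an $\Hd$-null set at most, and it changes nothing if $u$ is bounded; see \cite[Section~4.5]{AFP}. The next remark is needed only for integrands that are not minimal at the origin.

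\begin{remark}\label{rem:gsbv}
Property \eqref{eq:closed} also holds if $u\in GSBV(\Omega)$ has finite energy and $\Dev(u,B_r(y))\le\kappa r^{d-1/2}$ for all $B_r(y)\Subset\Omega$ with $r\le1$, the competitors being taken in $GSBV$. The proof needs three changes.
\begin{itemize}
\item In Theorem~\ref{thm:unit} we still have $\bar u\in SBV(B_1)$, and now $\tilde u\in GSBV(B_1)$. We let $N$ be the set of points of $B_{7/8}$ at which some $u^M$ has no approximate limit in $[-1,1]$.
\item The last term of \eqref{eq:iter} becomes $C_2\kappa'r^{1/2}$. Since $\tau^{1/2}\le1/2$, the same induction works when $\rho\le r_*$ and $C_2\kappa'\rho^{1/2}\le\varepsilon/4$.
\item Morrey's theorem is applied to each $u^M$.
\end{itemize}
\end{remark}

\begin{theorem}\label{thm:exist}
Let $f$ be as in Subsection~\ref{sec:assump}. Then $\mathcal F$ has a minimizer $u$ in $GSBV(\Omega)$, and $(\overline S_u,u)$ minimizes $\mathcal G$. If
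\begin{equation}\label{eq:min0}
f(x,0)\le f(x,\xi)\qquad\text{for all }(x,\xi)\in\Omega\times\R^d,
\end{equation}
then $u\in SBV^{p(\cdot)}(\Omega)\cap L^\infty(\Omega)$ and $\|u\|_\infty\le\|g\|_\infty$.
\end{theorem}

\begin{proof}
Along a minimizing sequence $(u_j)$, the quantities $\|u_j\|_{L^q}$, $\|\nabla u_j\|_{L^{p^-}}$ and $\Hd(S_{u_j})$ are bounded. By Ambrosio's compactness theorem \cite[Theorem~4.36]{AFP}, a subsequence converges a.e.\ to some $u\in GSBV(\Omega)$, with $\nabla u_j\rightharpoonup\nabla u$ in $L^1$ and $\Hd(S_u)\le\liminf_j\Hd(S_{u_j})$. By convexity and Fatou's lemma, $u$ is a minimizer.

Let $L':=0$ if \eqref{eq:min0} holds, and $L':=L$ otherwise. For $v\in GSBV(\Omega)$ and $M\ge\|g\|_\infty$,
\begin{equation}\label{eq:trunc}
\begin{gathered}
F(v^M,\Omega)\le F(v,\Omega)+L'\Ld(\{|v|>M\}),\\
|v^M-g|^q+(|v|-M)_+^q\le|v-g|^q.
\end{gathered}
\end{equation}
Set $\lambda(M):=\Ld(\{|u|>M\})$. From $\mathcal F(u)\le\mathcal F(u^M)$ we get
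\[
\alpha\int_\Omega(|u|-M)_+^q\dd x\le L'\lambda(M).
\]
Under \eqref{eq:min0} this gives $|u|\le\|g\|_\infty$, and hence $u\in SBV^{p(\cdot)}(\Omega)$. In general it gives $\lambda(M+a)\le\lambda(M)/2$ with $a=(2L/\alpha)^{1/q}$. So $\lambda$ decays exponentially, and $u\in L^s(\Omega)$ for all $s<\infty$.

If $v=u$ outside $B_r(y)\Subset\Omega$, we use $\mathcal F(u)\le\mathcal F(v^M)$, \eqref{eq:trunc} and $|v^M-g|\le2M$ to find
\[
\Dev(u,B_r(y))\le L'\lambda(M)+\big(L'+\alpha(2M)^q\big)\gamma_dr^d.
\]
Under \eqref{eq:min0}, the choice $M=\|g\|_\infty$ shows that $u$ is a quasi-minimizer, and Theorem~\ref{thm:density} applies. In general, the choice $M=\|g\|_\infty+r^{-1/(2q)}$ shows that Remark~\ref{rem:gsbv} applies. In both cases \eqref{eq:closed} holds.

The truncations of $u$ are Sobolev functions in $\Omega\setminus\overline S_u$, and $|u|^{p(\cdot)}$, $|\nabla u|^{p(\cdot)}$ are integrable. Hence $u\in W^{1,p(\cdot)}(\Omega\setminus\overline S_u)$, and $\mathcal G(\overline S_u,u)=\mathcal F(u)$ by \eqref{eq:closed}. Conversely, let $\mathcal G(K,v)<\infty$. By \cite[Proposition~4.4]{AFP}, each $v^M$ belongs to $SBV(\Omega)$ and satisfies $\Hd(S_{v^M}\setminus K)=0$. Thus $v\in GSBV(\Omega)$ and $\mathcal F(u)\le\mathcal F(v)\le\mathcal G(K,v)$.
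\end{proof}

\begin{remark}\label{rem:counter}
Without \eqref{eq:min0}, $\mathcal F$ may have no bounded minimizer in $SBV^{p(\cdot)}(\Omega)$. Take $d=2$, $p\equiv2$, $\alpha=q=1$ and $g=0$. Let $\Omega$ be the union of the disjoint spirals $\Omega_n:=\Phi_n\big((0,1)\times(0,\infty)\big)\subset\{1<|x|<2\}$, $n\ge1$, where
\[
\Phi_n(s,t):=\big(1+4^{-n}(1+\mathrm e^{-t}+s\,\mathrm e^{-nt})\big)(\cos t,\sin t).
\]
The map $\Phi_n$ is injective, $|\partial_s\Phi_n|\le1/n$, $|\partial_t\Phi_n|\le3$, and its Jacobian lies between $4^{-n}\mathrm e^{-nt}$ and twice this value. The $L^1$-Poincar\'e constants of $\mathrm ds$ on $(0,1)$ and of $\mathrm e^{-nt}\mathrm dt$ on $(0,\infty)$ are at most $1$ and $1/n$. Therefore
\begin{equation}\label{eq:spiral}
\inf_{c\in\R}\int_{\Omega_n}|z-c|\dd x\le\frac8n|Dz|(\Omega_n)\qquad\text{for all }z\in BV(\Omega_n).
\end{equation}
The function $\psi:=3x_1+t$ belongs to $W^{1,2}(\Omega_n)$ and is unbounded. Its gradient $b(x)=(3,0)+(-x_2,x_1)/|x|^2$ is $1$-Lipschitz on $\Omega$, with $|b|\le4$ and $b_1\ge2$. Let
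\[
h(x,\xi):=9\max\{|\xi-b(x)|,\,10-5\xi_1\}.
\]
This function does not depend on $x$ when $|\xi|\le1$, so \eqref{eq:h1} and \eqref{eq:h2} hold with $\omega(\rho)=\rho$ and a suitable $L$. Moreover $h(x,b(x))=0$, whence $f(x,\xi)\ge f(x,b(x))+|\xi-b(x)|$.

Suppose that $u$ is a minimizer with $|u|\le M$ for some $M\ge1$, and let $z:=u-\psi$ on $\Omega_n$. Replacing $u$ by $\psi+c$ on $\Omega_n$, we find for every $c\in\R$
\[
\frac1{2M}|Dz|(\Omega_n)\le\int_{\Omega_n}|\nabla z|\dd x+\mathcal H^1(S_z\cap\Omega_n)\le\int_{\Omega_n}|z-c|\dd x.
\]
For $n>16M$, \eqref{eq:spiral} forces $z$ to be constant on $\Omega_n$. Then $u$ is unbounded, a contradiction.
\end{remark}

\end{document}
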